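# Decentralized Navigation Functions for Any Number of Robots without Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** A team of robots must reach assigned goals without colliding. Each robot knows its own position and goal and sees the positions of the robots next to it, but it has no memory and does not communicate. Safe controllers of this kind are common, yet they can deadlock. This paper constructs one that reaches the goals from almost every initial condition, for any number of robots and in any dimension $n\ge2$. Each robot descends an explicit convex potential determined by its own goal, added to a short range repulsion. For balls it suffices that the goals be separated by a fixed distance larger than $\sqrt2$ diameters. For square robots in the plane any fixed positive clearance suffices, and some clearance is necessary. We also prove that the classical spherical potential fails at large order however much separation is required. If communication is allowed, the construction gives a closed form navigation function for balls of arbitrary radii and every collision free goal.

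## I. Introduction

Large teams of robots are often controlled reactively. Each robot heads for its destination and steers away from whatever is near. Think of carts that must park in assigned slots on an open floor, each with a position sensor and a range finder but no radio. Velocity obstacles [2], barrier certificates [3] and buffered Voronoi cells [4] are designed to keep such a team safe. They do not ensure that it arrives, since robots may block each other forever. The lack of a decentralized guarantee against deadlock is noted in [4], and the geometry of deadlocks is studied in [5]. For the roundabout policy of [6], arrival under a sparsity condition on the goals is conjectured and tested statistically.

This paper asks whether a continuous, memoryless and local feedback can exclude deadlock for a team of any size, with a goal separation that does not grow with the team.

Navigation functions [7] are a natural tool, because their gradient flows avoid obstacles and converge from almost everywhere. Whitcomb and Koditschek proposed in 1991 to use them for many disks, with the sum of squared distances to the goals as the attraction [8]. The closest result to ours is that of Karagöz, Bozma and Koditschek [9], who prove this construction correct with centralized information and conservative restrictions on the goals. Variants with other obstacle functions, some of them decentralized, are proposed in [10]–[12] together with convergence claims for large order. They keep the spherical attraction, and the analysis of multiagent navigation functions is reexamined in [13]. Other guarantees use additional resources, such as a centralized hybrid supervisor [14] or priorities that the robots update as they arrive [15].

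Our starting point is the work of Paternain, Koditschek and Ribeiro [1], who treat one robot among disjoint convex obstacles. They let the attraction be a general convex function. For large order the unwanted critical points are pressed against an obstacle, and they are saddles if the obstacle is more curved than the level set of the attraction (see also [16]). The collision sets of a team are convex too, but they intersect. Where several of them meet there may be no tangent direction left in which to compare curvatures.

We use the freedom in [1] as a design tool. We shape the convex attraction and the convex obstacles so that, at every unwanted critical point, some robot is held by essentially one obstacle. The curvature comparison can then be applied to that robot. Two classical ideas also enter: priorities [17], and the testing of contact forces against expansive motions, which comes from the rigidity theory of packings [18].

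After stating the problem (Section II) we give the construction and an explicit bound on its order (Theorem 2). We specialize it to balls and squares (Theorem 3) and prove it correct (Section IV). We then treat bounded workspaces and, with communication, arbitrary goals and radii (Section V). Finally, we show that no choice of obstacle function rescues the spherical potential at large order (Section VI).

## II. Problem formulation

Consider $N$ identical robots that translate in $\mathbb R^n$, $n\ge2$, with positions $x=(x_1,\dots,x_N)$. Two robots collide when their relative position lies in a compact set $\mathcal O=-\mathcal O$. The free space is

$$\mathcal F=\{x: x_i-x_j\notin\mathcal O\ \text{ for all } i\ne j\}.\tag{1}$$

The goals $g=(g_1,\dots,g_N)$ lie in a known bounded region $Q\subset\mathbb R^n$. We want

$$x(t)\in\mathcal F\ \text{ for all }t\ge0,\qquad \lim_{t\to\infty}x(t)=g.\tag{2}$$

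We consider potentials of the form

$$\varphi(x)=\sum_i f(x_i,g_i)+\sum_{i<j}b(x_i-x_j),\tag{3}$$

where $b$ is even and has bounded support, and controllers

$$\dot x_i=-\kappa_i(x)\nabla_i\varphi(x).\tag{4}$$

The gains $\kappa_i$ are positive and continuously differentiable, for instance $\kappa_i=1$. The functions $f$ and $b$ are fixed before the number of robots and their goals are known. To evaluate $\nabla_i\varphi$, robot $i$ needs only its position, its goal and the unlabeled positions of its neighbors, in a common frame.

**Definition 1 (Navigation function).** A map $\varphi:\mathcal F\to[0,\infty)$ is a navigation function if it has the following properties.

- **Differentiable.** It is twice continuously differentiable and semialgebraic.
- **Admissible.** Its sublevel sets are compact subsets of $\mathcal F$.
- **Polar at $g$.** The point $g$ is a nondegenerate global minimum, and at every other critical point the Hessian has a negative eigenvalue.

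It is **Morse** if, in addition, all of its critical points are nondegenerate.

The normalization to $[0,1]$ used in [7] is obtained by taking $\varphi/(1+\varphi)$. The following fact is standard and does not need the Morse property.

**Theorem 1.** *If $\varphi$ is a navigation function, every solution of (4) stays in $\mathcal F$, and (2) holds for all initial conditions outside a set of Lebesgue measure zero.*

*Proof.* See Appendix A. ∎

Fix a vertical unit vector $e$ and split a vector $z$ into its horizontal part $z^h\in\mathbb R^{n-1}$ and its height $z^v$. Define the norm

$$|z|_\diamond=\|z^h\|+|z^v|,\qquad \|z\|\le|z|_\diamond\le\sqrt2\,\|z\|.$$

Its unit ball is a double cone. We write $s_+=\max(s,0)$ and $\hat z=z/\|z\|$, with $\hat0=0$. The assumptions involve a margin $\delta\in(0,1/20]$.

**Assumption 1 (Robots).** The set $\mathcal O$ lies in $\{|z|_\diamond<1-\delta\}$. There is an even, nonnegative, semialgebraic $C^2$ function $b_0$ on $\mathbb R^n\setminus\mathcal O$ such that:

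- $b_0(z)\to\infty$ as $z\to\mathcal O$, and $b_0(z)=0$ if $|z|_\diamond\ge1-\delta$;
- $-z^T\nabla b_0(z)\ge0$ everywhere, and $-z^T\nabla b_0(z)\ge1$ if $|z|_\diamond\le1/2$.

**Assumption 2 (Goals).** The goals lie in $Q$ and $|g_i-g_j|_\diamond\ge1+8\delta$ for $i\ne j$.

**Remark 1 (Some clearance is needed).** If (3) works for one robot, then $f(\cdot,g_1)$ is critical at $g_1$. For two robots the goal is therefore an equilibrium only if $\nabla b(g_1-g_2)=0$. Admissibility forces $b$ to blow up at $\mathcal O$, so this fails for some relative positions arbitrarily close to $\mathcal O$. No single pair $f,b$ can serve all collision free goals.

## III. Navigation function

Each robot reads a priority from its own goal. Choose a map $p:Q\to\{1,\dots,M\}$ such that, for $y,z\in Q$,

$$p(y)=p(z)\Rightarrow|y-z|_\diamond\le1,\qquad p(y)<p(z)\Rightarrow y^v\le z^v+\delta.\tag{5}$$

To obtain one, cut $Q$ into horizontal layers of thickness $\delta$, cut the layers into small cells, and number the cells from the bottom layer up. If the goals are known in advance, one may take them as $Q$ and sort them by height, so that $M=N$.

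Set $\varepsilon=\delta^5/M$, introduce an integer order parameter $k$, and define

$$\begin{aligned}
h(y)&=\sqrt{1+\|y\|^2}-1,\\
q(y)&=(1-2\delta)\Big(\sqrt{\delta^2+\|y^h\|^2}-\delta\Big)-y^v,\\
\rho(z)&=\sqrt{\varepsilon^2+\|z^h\|^2}+\sqrt{\varepsilon^2+(z^v)^2},\\
\psi(s)&=\frac{\varepsilon}{k+1}\Big(\frac{s_+}{\varepsilon}\Big)^{k+1}.
\end{aligned}\tag{6}$$

Let $\varphi_k$ be the potential (3) with

$$\begin{aligned}
f(x_i,g_i)&=w_i\,h(x_i-g_i)+\psi\big(q(x_i-g_i)\big),\qquad w_i=2^{-k(1+p(g_i)/M)},\\
b(z)&=\psi\big(1-\rho(z)\big)+b_0(z).
\end{aligned}\tag{7}$$

The function $f$ is convex in $x_i$, and $b(z)=0$ for $|z|_\diamond\ge1$.

**Theorem 2.** *Let Assumption 1 hold and let $k\ge\varepsilon^{-3}$. Then $\varphi_k$ is a navigation function for every $N$ and all goals satisfying Assumption 2. For almost all such goals it is Morse.*

*Proof.* See Section IV. ∎

The term $\psi(q)$ pushes a robot into a *funnel*, a rounded cone that opens upward from its goal. The funnel stays clear of the goals with smaller priority number, so robots parked there take no part in an equilibrium. Among the others, the weights $w_i$ leave only one robot that pulls with significant strength.

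The term $\psi(1-\rho)$ surrounds each robot with a convex *shield*, a rounded double cone. Its sides are steeper than the funnels, so a robot pushed by the side of a shield slides away. Force can thus be carried only by a vertical column of robots that touch tip to tip. The tips are much more curved than the funnels, which makes such a column unstable. This last step is the curvature condition of [1].

### A. Balls and squares

**Theorem 3.** *Let $Q$ be bounded. In each of the following cases there are functions $f$ and $b$, with $f$ convex in the position, such that (3) is a navigation function for every $N$ and all goals in $Q$ with the stated separation.*

*(i) The robots are balls of diameter $D$ in $\mathbb R^n$, the number $S>\sqrt2D$ is fixed, and $|g_i-g_j|_\diamond\ge S$. This holds in particular if $\|g_i-g_j\|\ge S$.*

*(ii) The robots are axis parallel squares of side $D$, or disks of diameter $D$, in the plane, the number $S>D$ is fixed, and $\|g_i-g_j\|_\infty\ge S$.*

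*In both cases, robots interact only when their distance in the stated norm is less than $S$.*

*Proof.* For (i), choose $\delta$ with $(1+8\delta)/(1-2\delta)\le S/(\sqrt2D)$, and choose the unit of length so that $\sqrt2D=1-2\delta$. Then Assumption 2 holds. With $D_1=(1-\delta)/\sqrt2$, the function

$$b_0(z)=\frac{(D_1-\|z\|)_+^3}{\|z\|-D}$$

satisfies Assumption 1. The last requirement there is vacuous because $D>1/2$.

For (ii), take $e$ along a diagonal, so that $|z|_\diamond=\sqrt2\|z\|_\infty$. For disks the claim is (i) with $\sqrt2S$ in place of $S$. For squares keep the same $\delta$ and unit of length, and use

$$b_0=\frac{\big((D_1-D)^3-\beta\big)_+^3}{\beta},\qquad \beta(z)=(|z_1|-D)_+^3+(|z_2|-D)_+^3.\qquad∎$$

Case (ii) includes square grids with arbitrarily small gaps, in which no robot can pass between two parked ones. For squares it is best possible by Remark 1.

## IV. Proof of Theorem 2

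By (5) and Assumption 2 the priorities are distinct, so $N\le M$. Label the robots so that $p(g_1)<\dots<p(g_N)$. Then

$$4^{-k}\le w_j\le2^{-k},\qquad w_j\le2^{-k/M}w_i\quad\text{for }j>i.\tag{8}$$

Put $\theta=k^{-2}$. The bound on $k$ gives

$$3N^22^{-k}<\tfrac14,\qquad \frac{N}{\varepsilon k}\le\varepsilon,\qquad \frac{7N}{\delta}\,2^{-k/M}\le\theta^N.\tag{9}$$

All three follow from $N\le M=\delta^5/\varepsilon\le\delta^5k^{1/3}$. For the third, note that $7N/\delta\le k^2$ and $M(2N+2)\log_2k\le8M^2k^{1/3}\le k$.

The functions $h,q,\rho$ are smooth and convex. They satisfy $\|\nabla h\|\le1$, $\|\nabla q\|\le\sqrt2$, $\|\nabla\rho\|\le\sqrt2$ and $|z|_\diamond<\rho(z)\le|z|_\diamond+2\varepsilon$. Two robots *touch* if $|x_i-x_j|_\diamond<1$. Only robots that touch interact. We abbreviate $f_j=f(\cdot,g_j)$ and

$$y_j=x_j-g_j,\qquad W_j=\psi'\big(q(y_j)\big),\qquad F_{ij}=\psi'\big(1-\rho(x_i-x_j)\big).$$

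The forces $W_j$ and $F_{ij}=F_{ji}$ are nonnegative.

### A. Differentiability and admissibility

**Lemma 1.** *The function $\varphi_k$ is $C^2$, semialgebraic and admissible, and $g$ is a nondegenerate global minimum.*

*Proof.* Every term is $C^2$, semialgebraic and nonnegative. Admissibility holds because $h$ diverges at infinity and $b_0$ diverges at $\mathcal O$. Since $\psi$ is convex and nondecreasing, $\psi\circ q$ is convex, and it vanishes at $0$. Hence $f_j$ has a positive definite Hessian, and its only critical point is $g_j$, where it vanishes. The pair terms vanish near $g$. ∎

### B. The potential $\varphi_k$ is polar on $\mathcal F$

We first show that at a critical point the robots barely leave their funnels and barely enter each other's shields.

**Lemma 2.** *At every critical point, $q(y_j)<\varepsilon$ for all $j$, and $|x_i-x_j|_\diamond>1-3\varepsilon$ for all $i\ne j$.*

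*Proof.* See Appendix B. ∎

Thus the terms $b_0$ vanish near a critical point, and the critical point equations read

$$\nabla f_j(x_j)=w_j\nabla h(y_j)+W_j\nabla q(y_j)=\sum_{a\ne j}F_{ja}\nabla\rho(x_j-x_a).\tag{10}$$

For the rest of this subsection fix a critical point $x\ne g$, and let $i$ be the smallest index with $x_i\ne g_i$.

**Lemma 3.** *The robots $1,\dots,i-1$ touch no robot, and $\|\nabla f_i(x_i)\|\ge\delta w_i/2$.*

*Proof.* Let $a<j$ and $y=g_a-g_j$. By (5) we have $y^v\le\delta$, and so

$$q(y)\ge(1-2\delta)\|y^h\|-\delta-y^v\ge(1-2\delta)|y|_\diamond-3\delta\ge1+2\delta.$$

The last step uses Assumption 2 and $\delta\le1/20$. The function $q$ is 1-Lipschitz for $|\cdot|_\diamond$, and $q(y_j)<\delta$ by Lemma 2. Therefore

$$|x_j-g_a|_\diamond>1+\delta\qquad\text{whenever }a<j.\tag{11}$$

Since $x_a=g_a$ for $a<i$, the first claim follows.

Robot $i$ touches some robot $j$, for otherwise (10) would give $x_i=g_i$. By the first claim $j>i$. Then (11) yields $|y_i|_\diamond>\delta$, so $\|y_i\|>\delta/\sqrt2$. The convex function $\psi\circ q$ is minimal at $0$, so its radial derivative is nonnegative. Hence

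$$\hat y_i^T\nabla f_i(x_i)\ge \frac{w_i\|y_i\|}{\sqrt{1+\|y_i\|^2}}\ge\frac{\delta w_i}{2}.\qquad∎$$

Set $\tau=\varepsilon/\delta$. Say that robot $j$ is *under* robot $a$ if they touch, $x_j^v<x_a^v$ and $\|x_j^h-x_a^h\|\le\tau$. Starting from $j_0=i$, choose $j_{l+1}$ under $j_l$ for as long as possible. By Lemma 2 each step descends by more than $1-3\varepsilon-\tau>1/2$. We obtain a *column* $j_0,\dots,j_m$ of distinct robots, in which only consecutive members touch. By Lemma 3, $j_l>i$ for $l\ge1$.

Let $E$ be the sum of the forces $F_{ja}$ with $a$ in the column and $j$ outside it. The next lemma shows that the other robots cannot brace the column.

**Lemma 4.** $E\le(6N/\delta)\,2^{-k/M}w_i$.

*Proof.* See Appendix C. ∎

The pull of robot $i$ must therefore travel down the column, and at some robot it passes almost entirely from a shield to a funnel. At that robot we compare curvatures.

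**Lemma 5.** *The Hessian $\nabla^2\varphi_k(x)$ has a negative eigenvalue.*

*Proof.* See Appendix D. ∎

### C. Nondegeneracy of the critical points

**Lemma 6.** *For almost all goals, $\varphi_k$ is Morse.*

*Proof.* There are finitely many weight vectors, so fix one and let $g$ range over $\mathbb R^{nN}$. The map $G(x,g)=\nabla_x\varphi_k$ is $C^1$. Its derivative in $g$ is block diagonal with the invertible blocks $-\nabla^2f_j$. Hence $G^{-1}(0)$ is a $C^1$ manifold of dimension $nN$. By Sard's theorem almost every $g$ is a regular value of the projection of this manifold onto the goals. For such $g$ the matrix $\partial_xG$ is invertible at every zero of $G(\cdot,g)$. ∎

Lemmas 1, 5 and 6 prove Theorem 2.

## V. Practical considerations

The weights $w_i$ are extremely small, but they need not set the speed of free motion. The local gains

$$\kappa_i=\big(w_i^2+\|\nabla_i\varphi_k\|^2\big)^{-1/2}$$

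keep every speed below one. With them, an isolated robot inside its funnel moves straight to its goal at a speed that does not depend on $k$. Interactions remain very stiff, and we claim no bound on the time of arrival.

The robots can also be confined to a bounded workspace.

**Corollary 1.** *Under the hypotheses of Theorem 2, let $Q$ lie in the ball of radius $r_Q$ about the origin and let $R\ge6(N+r_Q)$. Then*

$$\varphi_k(x)+\sum_j\frac{(\|x_j\|-R)_+^3}{R+1-\|x_j\|}$$

*is a navigation function on $\{x\in\mathcal F:\|x_j\|<R+1\text{ for all }j\}$.*

*Proof.* By Theorem 2 it suffices to exclude critical points with some $\|x_j\|\ge R$. Let $a$ range over the connected component of $j$ in the graph of touching robots. Both $x_a$ and $y_a$ are within $N+r_Q$ of $x_j$. By the inequality

$$\|\hat y-\hat z\|\le2\|y-z\|/\|z\|,\tag{12}$$

both $\hat x_a$ and $\hat y_a$ are within $1/3$ of $\hat x_j$.

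Translate the component with velocity $u=-\hat x_j+e/2$. The pair terms do not change. We have $\hat x_a^Tu<0$ and $\hat y_a^Tu<0$, so the new terms do not increase and the terms $h$ strictly decrease. If $W_a>0$, then $q(y_a)>q(0)$ and $\hat y_a^T\nabla q(y_a)>0$ by convexity. Thus $u^T\nabla q(y_a)\le\sqrt2/3-1/2<0$. The directional derivative of the potential is negative, so the point is not critical. ∎

### A. Arbitrary goals and radii

If the robots may share their positions, the separation hypothesis can be removed. We use a change of coordinates, in the manner of [19] and [20]. Let the robots be balls of radii $r_j>0$, with free space

$$\mathcal F_r=\{x:\|x_i-x_j\|>r_i+r_j\ \text{ for all } i\neq j\}.$$

Given $g\in\mathcal F_r$, define

$$\Psi(x)=c\,\beta(x)\,x,\qquad \beta(x)=\prod_{i<j}\Big(1-\frac{(r_i+r_j)^2}{\|x_i-x_j\|^2}\Big).$$

Take $\delta=1/20$ and choose $c$ so large that the $N$ points of $\Psi(g)$ are separated as in Assumption 2. Let $Q$ consist of these points. Let $\varphi_k$ be the potential of Theorem 2 for the goal $\Psi(g)$ and for point robots, with $\mathcal O=\{0\}$ and $b_0(z)=500(3/5-\|z\|)_+^3/\|z\|$.

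**Theorem 4.** *For all radii and every $g\in\mathcal F_r$, the function $\varphi_k\circ\Psi$ is a navigation function on $\mathcal F_r$.*

*Proof.* Assumption 1 holds because $-z^T\nabla b_0\ge b_0$ everywhere, $b_0\ge1$ for $\|z\|\le1/2$, and $3\sqrt2/5<1-\delta$.

Let $x$ have distinct centers. The ray $\{tx:t>0\}$ meets $\mathcal F_r$ for $t$ in an interval $(t_0,\infty)$, on which $t\beta(tx)$ increases from $0$ to $\infty$. Hence $\Psi$ maps $\mathcal F_r$ bijectively onto the free space of point robots. Its Jacobian determinant is $c^{nN}\beta^{nN-1}(\beta+x^T\nabla\beta)>0$. So $\Psi$ is a semialgebraic diffeomorphism, and such maps preserve the properties in Definition 1. ∎

This gives a closed form solution of the sphere assembly problem of [8] in an unbounded workspace, with no restriction on the goal.

## VI. Comparison with spherical potentials

The comparison in this section is analytic, and no simulations are reported. The classical potential is $\gamma/(\gamma^k+\beta)^{1/k}$, where $\gamma(x)=\sum_j\|x_j-g_j\|^2$ and $\beta$ is an obstacle function [7]–[9]. It has the same local minima as $\gamma^k/\beta$.

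**Proposition 1.** *Consider disks of unit diameter in the plane. For every $S\ge1$ and every odd $N\ge48S+7$ there are goals with $\|g_i-g_j\|>S$ for which the following holds. If $\beta$ is any continuous function on the closure of $\mathcal F$ that is positive on $\mathcal F$ and zero on $\partial\mathcal F$, then $\gamma^k/\beta$ has a local minimum other than $g$ for all large $k$.*

*Proof.* See Appendix E. ∎

A separation condition that makes the classical potential correct at large order must therefore grow at least linearly with $N$. The one in Theorem 3 does not depend on $N$.

## VII. Conclusions

Deadlock can be excluded for teams of any size by a gradient controller that uses no memory, no messages and no identities of neighbors. The attractions and the obstacles are shaped so that a jam of many robots reduces to one contact, where curvature decides.

The separation required is optimal for squares in the plane. For balls with general goals separated by between one and $\sqrt2$ diameters, our solution needs communication, and the decentralized question remains open. We have not treated static obstacles. It would also be useful to know whether moderate gains and a bound on the arrival time can be obtained.

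## Appendix

### A. Proof of Theorem 1

Along (4) the function $\varphi$ is nonincreasing, so a solution stays in a compact subset of $\mathcal F$. On that subset the gains are bounded above and away from zero, and therefore $-\dot\varphi\ge c\|\nabla\varphi\|\|\dot x\|$ for some $c>0$.

Let $\bar x$ be a limit point of a nonconstant solution. It is a critical point. The Łojasiewicz inequality for $C^1$ semialgebraic functions [21] gives $c'>0$ and $\alpha\in(0,1)$ with $\|\nabla\varphi\|\ge c'|\varphi-\varphi(\bar x)|^\alpha$ near $\bar x$. While the solution is near $\bar x$,

$$-\frac{d}{dt}\big(\varphi-\varphi(\bar x)\big)^{1-\alpha}\ge(1-\alpha)cc'\|\dot x\|.$$

This bounds the remaining length of the solution, which therefore converges to $\bar x$.

The rest is the argument of [22]. At a critical point $\bar x\ne g$ the linearization is $-K\nabla^2\varphi$, with $K$ diagonal and positive. It is similar to $-K^{1/2}\nabla^2\varphi K^{1/2}$, so it has a positive eigenvalue. Apply the center-stable manifold theorem [23, Thm. III.7] to the time-one map. It gives a neighborhood of $\bar x$ such that all points whose forward orbits remain in it lie in a $C^1$ submanifold of positive codimension.

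Countably many such neighborhoods cover the critical points other than $g$. A solution that converges to one of those points lies in one of these submanifolds at some integer time. The flow maps are local diffeomorphisms, so the corresponding initial conditions form a null set. ∎

### B. Proof of Lemma 2

Sum the equations $\nabla_j\varphi_k=0$ over $j$. The pair terms cancel because $b$ is even. The vertical component of $\nabla q$ is $-1$, so

$$\sum_jW_j=\sum_jw_j\,e^T\nabla h(y_j)\le N2^{-k}<1.$$

Since $\psi'(s)\ge1$ for $s\ge\varepsilon$, we get $q(y_j)<\varepsilon$. We also get $\sum_j\|\nabla f_j(x_j)\|\le3N2^{-k}$.

Let $\mathcal K$ be a connected component of the graph of touching robots, and fix $a\in\mathcal K$. Then $\|x_j-x_a\|\le N$ for $j\in\mathcal K$. Multiply $\nabla_j\varphi_k=0$ by $x_j-x_a$ and sum over $\mathcal K$. With $z=x_i-x_j$, and using (9), this gives

$$\sum_{\{i,j\}\subset\mathcal K}\Big(F_{ij}\,z^T\nabla\rho(z)-z^T\nabla b_0(z)\Big)=\sum_{j\in\mathcal K}(x_j-x_a)^T\nabla f_j(x_j)\le3N^22^{-k}<\tfrac14.$$

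Both parts of each term on the left are nonnegative. Assumption 1 therefore forces $|z|_\diamond>1/2$. By convexity,

$$z^T\nabla\rho(z)\ge\rho(z)-\rho(0)>\tfrac12-2\varepsilon>\tfrac14.$$

Hence $F_{ij}<1$. This means $\rho(z)>1-\varepsilon$, and so $|z|_\diamond>1-3\varepsilon$. Robots in different components satisfy $|z|_\diamond\ge1$. ∎

### C. Proof of Lemma 4

Let $\mathcal J$ be the set of robots $j>i$ outside the column. We move them away from the column and upward. For $j\in\mathcal J$ put $d_j=x_j^h-x_{j_m}^h$ and define a velocity $u_j$ by

$$u_j^h=\hat d_j,\qquad u_j^v=\begin{cases}2&\text{if }x_j^v>x_i^v,\\ 1-\delta&\text{otherwise.}\end{cases}$$

Then $\|u_j\|<3$. We check the effect of this motion on each kind of contact.

*Funnels.* We have

$$u_j^T\nabla q(y_j)\le(1-2\delta)-(1-\delta)<0.\tag{13}$$

*Contacts within $\mathcal J$.* The horizontal and vertical parts of $\nabla\rho(z)$ are positive multiples of $z^h$ and $z^v$. We have $(\hat d_j-\hat d_a)^T(d_j-d_a)\ge0$, and $u^v$ is a nondecreasing function of height. Therefore

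$$(u_j-u_a)^T\nabla\rho(x_j-x_a)\ge0\qquad\text{for }j,a\in\mathcal J.\tag{14}$$

*Contacts with the column.* Let $j\in\mathcal J$ touch $j_l$ and put $z=x_j-x_{j_l}$. We claim that

$$u_j^T\nabla\rho(z)\ge\delta/2.\tag{15}$$

The vertical part of this product is at least $-(1-\delta)$. Indeed, it is negative only if $z^v<0$, and then $j$ is lower than $i$. Also, if $\|z^h\|>\tau$, the horizontal part of $\nabla\rho(z)$ has length at least $(1+\delta^2)^{-1/2}\ge1-\delta^2/2$.

Suppose first that $\|z^h\|\ge1/4$. We have $\|d_j-z^h\|\le N\tau\le\delta^4$. By (12), $\hat d_j$ is within $8\delta^4$ of the unit vector along $z^h$. The horizontal part of the product is thus at least $1-\delta^2/2-8\delta^4\ge1-\delta/2$, and (15) follows.

Suppose now that $\|z^h\|<1/4$. By Lemma 2, $3/4-3\varepsilon<|z^v|<1$. No member of the column touches $j_l$ on the same side, above or below, as $j$ does. Such a member would be at $\diamond$-distance at most $(1/4+\tau)+(1/4+3\varepsilon)$ from $j$, which contradicts Lemma 2. Two cases remain.

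- If $z^v<0$, then $l=m$. No robot is under $j_m$, so $\|z^h\|>\tau$. Since $d_j=z^h$, the horizontal part of the product is at least $1-\delta^2/2$, and (15) follows.
- If $z^v>0$, then $l=0$ and $u_j^v=2$. The vertical part of the product exceeds $3/2$ and the horizontal part is at least $-1$, so (15) follows again.

Multiply (10) by $u_j$ and sum over $j\in\mathcal J$. Robots with index less than $i$ contribute nothing, by Lemma 3. By (14) and (15) the right side is at least $\delta E/2$. By (13) and (8) the left side is at most $3N2^{-k/M}w_i$. ∎

### D. Proof of Lemma 5

Let $P_l=F_{j_{l-1}j_l}$ for $1\le l\le m$, and let $P_{m+1}=0$. Robot $i$ touches a robot of larger index, so $i<N$. Lemma 4, (8) and (9) give

$$E+w_j\le\theta^Nw_i\qquad\text{for all }j>i.\tag{16}$$

Equation (10) for robot $i$ and Lemma 3 give $\sqrt2(P_1+E)\ge\delta w_i/2$. With (16) this implies $P_1\ge\theta w_i$, and in particular $m\ge1$.

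Let $l$ be the largest index with $P_l\ge\theta^lw_i$. Put

$$j=j_l,\qquad P=P_l,\qquad z=x_j-x_{j_{l-1}}.$$

Since $l\le N-1$, we have

$$P_{l+1}\le\theta P,\qquad E+w_j\le\theta P.\tag{17}$$

Equation (10) for robot $j$ therefore takes the form

$$P\nabla\rho(z)=W_j\nabla q(y_j)+r,\qquad\|r\|\le3\theta P.\tag{18}$$

Its vertical component shows that $W_j\le2P$.

As in [1], we test the Hessian along a tangent direction. Choose any horizontal unit vector $u^h$, which exists because $n\ge2$. Choose $u^v$ so that $u^T\nabla q(y_j)=0$. Then $\|u\|^2\le2$, and (18) gives $(u^T\nabla\rho(z))^2\le18\theta^2$.

Write $z_a=x_j-x_a$. The second derivative of $\varphi_k$ when robot $j$ alone moves along $u$ is

$$\begin{aligned}
H={}&w_j\,u^T\nabla^2h(y_j)u+W_j\,u^T\nabla^2q(y_j)u-\sum_{a\neq j}F_{ja}\,u^T\nabla^2\rho(z_a)u\\
&+\sum_{a\ne j}\psi''\big(1-\rho(z_a)\big)\big(u^T\nabla\rho(z_a)\big)^2.
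\end{aligned}\tag{19}$$

We bound its four terms in turn.

The first is at most $2w_j\le2\theta P$, because $\nabla^2h\preceq I$.

The second is at most $2P/\delta$, because $u^T\nabla^2q\,u\le\|u^h\|^2/\delta$.

In the third, $\rho$ is convex, so we may keep only $a=j_{l-1}$. Since $\|z^h\|\le\tau=\varepsilon/\delta$,

$$u^T\nabla^2\rho(z)u\ge\frac{\varepsilon^2}{(\varepsilon^2+\tau^2)^{3/2}}\ge\frac{\delta^3}{2\varepsilon}=\frac{M}{2\delta^2}\ge\frac{10}{\delta}.$$

The third term, with its sign, is thus at most $-10P/\delta$.

For the fourth, use $\psi''=(k/\varepsilon)(\psi')^{1-1/k}$. It shows that if $\psi'(s)\le T$ and $T\ge4^{-k}$, then $\psi''(s)\le4kT/\varepsilon$. By (8) and (17), $P\ge\theta P\ge w_j\ge4^{-k}$. We may thus take $T=P$ for $a=j_{l-1}$ and $T=\theta P$ for every other $a$. For those other contacts $(u^T\nabla\rho)^2\le4$. By (9), the fourth term is at most

$$\frac{4k}{\varepsilon}\big(18\theta^2+4N\theta\big)P\le\frac{20N}{\varepsilon k}P\le20\varepsilon P.$$

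Adding the four bounds gives $H\le(2\theta+20\varepsilon-8/\delta)P<0$. ∎

### E. Proof of Proposition 1

Place the disks at $\bar x_a=\big(a/2,\,(-1)^a\sqrt3/4\big)$ for $a=1,\dots,N$. The pairs at unit distance are $(a,a+1)$ and $(a,a+2)$, and all other distances are larger. These pairs form a strip of triangles. Give them the positive weights $\omega_{a,a+1}=2Sa$ and $\omega_{a,a+2}=1$, extended symmetrically, and let all other weights be zero. Define

$$g_a=\bar x_a-\sum_j\omega_{aj}(\bar x_a-\bar x_j).\tag{20}$$

The height of $g_a$ has absolute value $\frac{\sqrt3}{4}(4Sm_a-1)$, where $m_a=2a-1$ for $a<N$ and $m_N=N-1$. Since $N$ is odd, the integers $m_a$ are distinct. The goals are therefore at least $\sqrt3S$ apart.

By (20), $\bar x$ is a stationary point of the Lagrangian

$$\gamma(x)-\sum_{a<j}\omega_{aj}\big(\|x_a-x_j\|^2-1\big).$$

The velocities tangent to all active constraints are the infinitesimal motions of a strip of triangles, and these are rigid. They have the form $u_a=t+sJ(\bar x_a-c)$, where $c$ is the centroid and $J$ is a quarter turn. On them, half the Hessian of the Lagrangian equals

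$$N\|t\|^2+s^2\Big(\sum_a\|\bar x_a-c\|^2-\sum_{a<j}\omega_{aj}\Big).$$

For $N\ge48S+7$ the bracket is at least

$$\frac{N(N^2-1)}{48}-SN(N-1)-(N-2)\ge\frac{N(N-1)}{6}-(N-2)>0.$$

The multipliers are positive and the Hessian is positive definite on the tangent space. By the second order sufficient condition [24, Thm. 12.6], $\bar x$ is a strict local minimum of $\gamma$ on the closure of $\mathcal F$.

Choose a small closed ball $B$ about $\bar x$, not containing $g$, such that $\gamma\ge\gamma_1>\gamma(\bar x)$ on $\partial B\cap\mathcal F$. A slight dilation of $\bar x$ gives a point $x'\in\mathcal F$ inside $B$ with $\gamma(x')<\gamma_1$. Since $\beta$ is bounded on $B\cap\mathcal F$, for large $k$ the value of $\gamma^k/\beta$ at $x'$ is smaller than all its values on $\partial B\cap\mathcal F$. This function also diverges at $B\cap\partial\mathcal F$. Its minimum over $B\cap\mathcal F$ is therefore attained at an interior point. ∎
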